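\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\real{\mathbb R}
\def\integer{\mathbb Z}
\def\alg{\mathbb A}
\def\prob{\mathbb P}
\def\mean{\mathbb E}
\def\graph{{\mathcal G}}
\def\piece{{\mathcal H}}
\def\vertexset{{\mathcal V}}
\def\edgeset{{\mathcal E}}
\def\graphbar{\overline{\graph}}
\def\bdry{\partial \graphbar}
\def\vol{{\rm vol}}

\title{\bf Beyond Weak Connectivity: \\
An Integral Test for the \\
Dirichlet Problem on Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}

The Dirichlet problem is studied on the completion of a resistance network in
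its path metric. The hypotheses of compactness and weak connectivity are
replaced by a separation condition, in which the energy of an edge is
discounted by a function $w$ of its distance to the boundary. This condition
is shown to guarantee solvability if and only if
$\int_0 (w(t)\log\log (1/t))^{-1/2}\,dt$ is finite. Compactness alone is not
sufficient, and solvability can be lost through an arbitrarily small relative
change of the resistances.

\end{abstract}

\newpage

\section{Introduction}

Infinite graphs with ever shorter edges serve as idealized transport networks,
in which a few large vessels feed a great many small ones. When the edge
lengths $R(e)$ of a graph $\graph$ are read as resistances, the fine end of the
network is represented by the boundary $\bdry$ of the metric completion
$\graphbar$, and a steady state ought to be determined by its values there.
Carlson \cite[Theorem 4.5]{Carlson11} proved that this Dirichlet problem has a
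unique solution for all continuous data if $\graphbar$ is compact and
{\it weakly connected}, meaning that any two points can be separated by deleting
finitely many edges. The second hypothesis makes the boundary totally
disconnected, so it rules out networks whose small edges form a mesh. The
present work replaces both hypotheses by a weaker condition involving a weight,
and finds the exact range of weights for which that condition suffices.

Let $\delta (v)$ be the distance from a vertex $v$ to $\bdry$. For an edge
$e = [u,v]$ put $\delta (e) = R(e) + \min (\delta (u),\delta (v))$. Given a
bounded positive nondecreasing function $w$ with $w(t)/t^2$ nonincreasing, define
a weighted energy and a weighted volume by
\begin{equation} \label{forms}
B_w(f) = \sum_{e = [u,v]} w(\delta (e)) \frac{(f(u) - f(v))^2}{R(e)},
\qquad \vol _w(\graph ) = \sum_e w(\delta (e)) R(e).
\end{equation}
The choice $w = 1$ gives the usual energy $B(f,f)$ and the total length of
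$\graph$. Faster decay of $w$ at $0$ admits more functions and more graphs.
The dividing line turns out to be
\begin{equation} \label{test}
\int_0^{1/10} \frac{dt}{\sqrt{w(t) \log \log (1/t)}} < \infty .
\end{equation}

Earlier results for general networks rest on the case $w = 1$. The proof in
\cite{Carlson11} approximates the data by functions which are constant across
all but finitely many edges. Metric graph versions, with the same two
hypotheses, are in \cite{Carlson12,Carlson20}. Data of finite energy are treated
for a different path metric in \cite{Colin}. Georgakopoulos, Haeseler, Keller,
Lenz and Wojciechowski \cite{GHKLW} solve the Dirichlet problem on the Royden
boundary when all functions of finite energy are bounded. Keller, Lenz, Schmidt
and Wojciechowski \cite{KLSW} extend this to uniformly transient graphs; see
\cite{NP} for recent work on that boundary. For compact $\graphbar$ these
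theorems reach only data which are uniform limits of finite energy functions,
and on a simple mesh all such data may be constant. Other solvability theorems
use structural assumptions such as hyperbolicity or a strong isoperimetric
inequality \cite{Spanos}, \cite[Chapter IV]{Woess}. No assumption of that kind,
and no bound on the vertex degrees, is made here.

The second section introduces the separation condition, which asks for cutoff
functions with $B_w(f) < \infty$. It holds for Carlson's graphs, for compact
completions whose points are separated by functions of finite energy, and for
all graphs, compact or not, with $\vol _w(\graph ) < \infty$.

The third section contains the main estimate. If \eqref{test} holds, then on an
arbitrary graph a bounded Lipschitz function with $B_w(f) < \infty$ is uniformly
close, near the boundary, to its harmonic replacements. The reason is that a
current travelling along the boundary must leak into it through many disjoint
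short paths.

The Dirichlet problem is taken up in the fourth section. It is solved for all
bounded continuous data under \eqref{test} and the separation condition. For
every $w$ violating \eqref{test}, a graph with compact completion and
$\vol _w(\graph ) < \infty$ is constructed on which the problem has no solution.
Thus $w(t) = t^{\alpha}$ is allowed exactly when $\alpha < 2$. For an individual
graph the separation condition is sufficient but not necessary. A final example
shows that this is unavoidable, since no condition which is stable under
bounded multiplicative changes of the resistances can characterize solvability.

\section{Separated graphs}

\subsection{Graphs and gauges}

The setting is that of \cite{Carlson11}. The graph $\graph$ is simple, connected
and locally finite, with vertex set $\vertexset$, edge set $\edgeset$, lengths
$R:\edgeset \to (0,\infty )$, and conductances $C = 1/R$. The distance $d(u,v)$
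is the infimum of the lengths of paths from $u$ to $v$, and $\graphbar$ is the
completion of $(\vertexset ,d)$. Vertices are isolated points of $\graphbar$.
Those of degree at least $2$ are {\it interior}. All other points of $\graphbar$,
including the vertices of degree $1$, form the closed set $\bdry$, which is
assumed to be nonempty. Put
\[ \Delta f(v) = \sum_{u \sim v} C(u,v)(f(v) - f(u)). \]
A function is {\it harmonic on $\graph$} if $\Delta f = 0$ at the interior
vertices. A solution of the {\it Dirichlet problem} with data
$F:\bdry \to \real$ is a continuous extension of $F$ to $\graphbar$ which is
harmonic on $\graph$.

A {\it gauge} is a bounded nondecreasing function $w:(0,\infty ) \to (0,\infty )$
for which
\[ \ell (t) = w(t)/t^2 \]
is nonincreasing. Thus $w(ct) \le c^2w(t)$ for $c \ge 1$. A gauge given by a
formula for small $t$ is continued as a constant. For any fixed $a > 1$, the
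substitution $t = a^{-s}$ and the monotonicity of $\ell$ show that \eqref{test} is
equivalent to
\begin{equation} \label{series}
\sum_{k \ge 2} \frac{1}{\sqrt{\ell (a^{-k}) \log k}} < \infty .
\end{equation}

\subsection{Function theory}

Let $\alg _w$ be the set of bounded Lipschitz functions on $\graphbar$ with
$B_w(f) < \infty$. This is an algebra containing the constants and the indicator
function of each vertex. Write
\[ \| f \| _w = \max \bigl ( \sup |f|, \ {\rm Lip}(f), \ B_w(f)^{1/2} \bigr ). \]
Call $\graphbar$ {\it $w$-separated} if for each $x \in \bdry$ and $r > 0$ there
is a nonnegative $f \in \alg _w$ with $f(x) = 0$ and $f(y) \ge 1$ whenever
$d(x,y) \ge r$.

\begin{prop} \label{cases}
Let $w$ be any gauge. Each of the following conditions implies that $\graphbar$
is $w$-separated.
\begin{itemize}
\item[(a)] $\vol _w(\graph ) < \infty$.
\item[(b)] $\graphbar$ is compact and $\alg _w$ separates the points of $\bdry$.
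\item[(c)] $\graphbar$ is compact and the functions of finite energy separate
the points of $\bdry$.
\item[(d)] $\graphbar$ is compact and weakly connected.
\end{itemize}
\end{prop}

\begin{proof}
Put $f_0 = \min (1, d(x,\cdot )/r)$. In case (a),
$B_w(f_0) \le r^{-2}\vol _w(\graph )$, so $f = f_0$ will do. In case (b) the
Stone-Weierstrass theorem provides $\phi \in \alg _w$ with
$|\phi - f_0| \le 1/4$. Take $f = 4(\phi - \phi (x))^2$.

Functions of finite energy extend continuously to $\graphbar$
\cite[Theorem 3.2]{Carlson11}, so in case (c) they are bounded. To reduce (c) to
(b) it is enough to approximate such a function $f$ uniformly by elements of
$\alg _w$. Write $|df(e)| = |f(u) - f(v)|$ for $e = [u,v]$. For $\lambda > 0$
form the infimal convolution
\[ f_{\lambda}(v) = \inf \Bigl \{ f(u) + \sum_{e \in \gamma}
\min (|df(e)|, \lambda R(e)) \Bigr \} \]
over all vertices $u$ and all simple paths $\gamma$ from $u$ to $v$. Then
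$|df_{\lambda}| \le \min (|df|,\lambda R)$, and since
$(|df| - \lambda R)_+ \le |df|^2/(4\lambda R)$,
\[ 0 \le f - f_{\lambda} \le B(f,f)/(4\lambda ). \]
The gauge is bounded, so $f_{\lambda} \in \alg _w$.

In case (d), the functions with $df \not= 0$ on only finitely many edges separate
the points of $\graphbar$ \cite[Theorem 2.10]{Carlson11}, so (c) holds.
\end{proof}

A {\it ladder} shows that (a) goes beyond (c) and (d), even for compact
completions. Let $s_1 > s_2 > \dots$ be negative integer powers of $2$. Let $P_n$
be a copy of $[0,1]$, made into a path by placing vertices at the multiples of
$s_n$. Join each vertex of $P_n$ to the corresponding point of $P_{n+1}$ by an
edge of length $s_n$. The completion is compact, with boundary isometric to
$[0,1]$. The edges of $P_n$, together with those from $P_n$ to $P_{n+1}$, have
total length at most $3$ and satisfy $\delta (e) \le 3s_n$. Hence
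\begin{equation} \label{ladder}
\vol _w(\graph ) \le 3\sum_n w(3s_n),
\end{equation}
which is finite for $w(t) = t$. On the other hand, the squared oscillation of a
function on $P_n$ is at most its energy on $P_n$. Every function of finite energy
is therefore constant on the boundary.

\section{Current flows}

\subsection{Random paths}

In this section each edge $e$ is regarded as an interval of length $R(e)$.
Functions on $\vertexset$ other than $\delta$ are extended linearly to the edges,
and integrals over subsets of the resulting metric graph are taken with respect
to length. For a point $y$ of an edge $e$, $\delta (y)$ denotes its distance to
$\bdry$, so that $\delta (y) \le \delta (e)$.

Fix a finite set $D$ of interior vertices and a vertex $v \in D$. The
{\it harmonic replacement} $H_Df$ is the function which equals $f$ on
$\vertexset \setminus D$ and satisfies $\Delta H_Df = 0$ on $D$. Let $g$ be the
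Green function, defined by $g = 0$ on $\vertexset \setminus D$, $\Delta g(v) = 1$,
and $\Delta g = 0$ on $D \setminus \{ v \}$. By the maximum principle
$0 \le g \le T$, where $T = g(v)$.

Each edge carries the current $|g'|$ in the direction of decreasing $g$. We use
the standard decomposition of this flow into paths \cite[Chapter 3]{LP}. A random
path starts at $v$, leaves each vertex along an outgoing edge chosen with
probability proportional to its current, and stops when $g = 0$. Let
$\gamma (s)$ be the point of the path at which $g = s$, with $\gamma (s) = v$ for
$s \ge T$.

\begin{lem} \label{paths}
The path uses each edge with probability $|g'|$. Moreover
$\mean f(\gamma (0)) = H_Df(v)$ for all $f$, and for Borel subsets $E$ of the
metric graph
\begin{equation} \label{occupation}
\int_0^T \prob (\gamma (s) \in E) \, ds = \int_E |g'|^2 .
\end{equation}
\end{lem}

\begin{proof}
A unit current leaves $v$ and none enters. At the other vertices of $D$ the
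inflow equals the outflow. The first claim follows by induction over the
vertices, in order of decreasing $g$. The path thus ends at $z \notin D$ with
probability $-\Delta g(z)$, and the second claim follows from
\[ 0 = \sum_z g(z) \Delta H_Df(z) = H_Df(v) + \sum_{z \notin D} f(z)\Delta g(z). \]
The change of variable $s = g(y)$ on each edge gives \eqref{occupation}.
\end{proof}

The next lemma expresses the leakage of current near the boundary.

\begin{lem} \label{leak}
If $\delta (y) < h$ and $0 \le s_1 < s_2 \le g(y)$, there is an arc $\alpha$
starting at $y$, of length less than $h$, with
\[ \int_{\alpha \cap \{ s_1 < g < s_2 \} } |g'|^2 \ge (s_2 - s_1)^2/h . \]
In particular $T \le \delta (v)$.
\end{lem}

\begin{proof}
Every point of $\bdry$ is a vertex outside $D$ or a limit of such vertices. So
some simple arc of length less than $h$ joins $y$ to a zero of $g$. The integral
of $|g'|$ over the part of this arc where $s_1 < g < s_2$ is at least
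$s_2 - s_1$, and the Cauchy-Schwarz inequality applies. Since $\int |g'|^2 = T$
by \eqref{occupation}, the case $y = v$, $s_1 = 0$, $s_2 = T$ gives $T \le h$ for
all $h > \delta (v)$.
\end{proof}

\subsection{Crossings}

Suppose that ${\rm Lip}(f) \le 1$ and $B_w(f) < \infty$. Let $U$ be uniformly
distributed on $(1,2)$ and independent of the path. For $k \ge 2$ define
\[ Y_k = f(\gamma (2^{-k}U)), \qquad S_k = \{ 2^{-k-1} < g < 2^{1-k} \},
\qquad \ell _k = \ell (2^{-k/4}), \]
and define measures $\beta _k$ on $\real$ by
\[ \beta _k(I) = 2^{10} \int_{S_k \cap f^{-1}(I)} w(\delta ) |f'|^2 . \]
No point lies in more than two of the sets $S_k$, so
\begin{equation} \label{mass}
\sum_k \beta _k(\real ) \le 2^{11}B_w(f).
\end{equation}
The probability of crossing an interval will be bounded by the probability of
being found in it one step later.

\begin{lem} \label{cross}
Let $I = (a,a+L)$ with $2^{-k/2} \le L \le 1$. Let ${\mathcal C}$ be the event
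that one of $Y_k,Y_{k+1}$ is at most $a$ and the other is at least $a+L$. Then
\[ \prob ({\mathcal C}) \le \frac{\beta _k(I)}{\ell _k L^3}
\Bigl ( \prob (Y_{k+2} \in I) + 2^{-k/2} \Bigr ). \]
\end{lem}

\begin{proof}
Put $t = 2^{-k-2}$, so that $S_k = \{ 2t < g < 8t \}$, and define $p$ and $h > 0$
by
\[ p = \prob (Y_{k+2} \in I) + 2^{-k/2}, \qquad h^2 = \frac{tL}{16p}. \]
Then $h^2 \le 2^{-k/2}L/64$, which gives $h \le L/8$ and $h \le 2^{-k/4}$. In
particular $w(h) \ge \ell _kh^2$. By \eqref{occupation},
\begin{equation} \label{budget}
\int_{\{ t < g < 2t \} \cap f^{-1}(I)} |g'|^2 \le tp .
\end{equation}

Let $I' = [a + L/4, a + 3L/4]$, and let $E$ be the set of values in $I'$ taken by
$f$ at points $y \in S_k$ with $\delta (y) < h$. Suppose $x_1,\dots ,x_n \in E$
have mutual distances at least $2h$. \lemref{leak} supplies $n$ arcs, on each of
which $g$ has energy at least $t^2/h$ between the levels $t$ and $2t$. On the
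$i$-th arc $|f - x_i| < h$, so the arcs are disjoint and lie in $f^{-1}(I)$. Now
\eqref{budget} gives $n \le hp/t$. Take $n$ maximal, and remove the intervals
$(x_i - 2h,x_i + 2h)$ from $I'$. They cover $E$ and have total length at most
$4h^2p/t = L/4$. What remains is a finite union of intervals $A$, of measure
$|A| \ge L/4$, such that $\delta \ge h$ on $S_k \cap f^{-1}(A)$.

Define $\eta (y) = |A \cap (-\infty ,f(y)]|/|A|$. This function is $0$ where
$f \le a$ and $1$ where $f \ge a+L$, and
\begin{equation} \label{cutoff}
\int_{S_k} |\eta '|^2 \le \frac{16}{L^2}\int_{S_k \cap f^{-1}(A)} |f'|^2
\le \frac{16}{L^2} \cdot \frac{2^{-10}\beta _k(I)}{\ell _kh^2}
= \frac{p \, \beta _k(I)}{4t\ell _kL^3}.
\end{equation}

The proof ends with an extremal length argument, as in \cite{Duffin}. Let
$\theta (y)$ be the probability that ${\mathcal C}$ occurs and $y$ lies on the
part of the path between $\gamma (4tU)$ and $\gamma (2tU)$. Then
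$\theta \le |g'|$ almost everywhere, and $\theta = 0$ outside $S_k$. When
${\mathcal C}$ occurs, $\eta$ changes by $1$ along this part of the path, while
$g$ decreases by at most $4t$. Therefore
\[ \prob ({\mathcal C}) \le \int_{S_k} \theta |\eta '|, \qquad
\int \theta ^2 \le \int \theta |g'| \le 4t\, \prob ({\mathcal C}). \]
By the Cauchy-Schwarz inequality
$\prob ({\mathcal C}) \le 4t\int_{S_k}|\eta '|^2$, and \eqref{cutoff} completes
the proof.
\end{proof}

\subsection{Continuity at the boundary}

Assume now that \eqref{test} holds. By \eqref{series} the decreasing sequence
\[ \sigma _k = (\ell _k \log k)^{-1/2} \]
is summable, and so $\sigma _k \le 1/k$ for large $k$. The motion of $Y_k$ is
controlled with a family of parallel barriers, advancing by about $\sigma _k$ at
step $k$. A typical barrier stops a small fraction of the mass which reaches it.
This gain is iterated, in the spirit of De Giorgi's oscillation lemma.

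\begin{lem} \label{block}
There is an $N_0$, depending only on $w$, with the following property. If
${\rm Lip}(f) \le 1$ and $B_w(f) \le 2^{-11}$, then for all integers $N \ge N_0$
and all $x_0 \in \real$,
\[ \prob (Y_{N^2} > x_0 + \tau _N) \le \prob (Y_N > x_0) + N^{-1/2}, \]
where
\[ \tau _N = 6N^{-1/8} + \sum_{N \le k < N^2}
\bigl ( \sigma _k + 32\beta _k(\real ) \bigr ). \]
\end{lem}

\begin{proof}
Throughout, $N$ is large in terms of $w$ alone. Put
\[ r = N^{-1/4}, \quad q = N^{-1/16}, \quad
K = \sum_{N \le k < N^2}\beta _k(\real ), \quad m = \prob (Y_N > x_0). \]
For $N \le k \le N^2$ let $L_k = \sigma _k + 2^{-k/2}$, so that $L_k \le r$, and
let $y_k = \sum_{N \le i < k}L_i$. The functions
\[ M_k(x) = \prob (Y_k > x + y_k), \qquad M(x) = \max_{N \le k \le N^2} M_k(x) \]
are nonincreasing. For $N \le k < N^2$ define
\[ I_k(x) = (x + y_k, x + y_{k+1}), \qquad
A_k(x) = \frac{\beta _k(I_k(x))}{\ell _kL_k^3}. \]
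Since $L_k \ge \sigma _k$,
\[ \int_{\real} A_k(x) \, dx = \frac{\beta _k(\real )}{\ell _kL_k^2}
\le 2\beta _k(\real )\log N . \]
Call $x$ {\it good} if $\sum_k A_k(x) \le \frac{1}{16}\log N$. The points which
are not good form a set of measure at most $32K$.

The main step is to show that every good $x \ge x_0$ satisfies
\begin{equation} \label{contract}
M(x + 2r) - m \le (1-q)\bigl ( M(x - 2r) - m \bigr ) + 1/N .
\end{equation}
Consider the positive numbers $Z_k = M(x-2r) + 2^{-N/2} - M_k(x)$. If
$k \le N^2 - 2$ then $y_{k+2} - 2r \le y_k$, so
\[ \prob (Y_{k+2} \in I_k(x)) + 2^{-k/2}
\le M_{k+2}(x-2r) - M_{k+2}(x) + 2^{-N/2} \le Z_{k+2}. \]
\lemref{cross} gives
$Z_k - Z_{k+1} = M_{k+1}(x) - M_k(x) \le A_k(x)Z_{k+2}$, and hence
\[ \max (Z_k,Z_{k+1}) \le (1 + A_k(x)) \max (Z_{k+1},Z_{k+2}). \]
Because $x$ is good, $\prod_k (1 + A_k(x)) \le 1/q$. For all $N \le k < N^2$ it
follows that $\max (Z_k,Z_{k+1}) \ge qZ_N \ge q(M(x-2r) - m)$, or
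\begin{equation} \label{minbound}
\min (M_k(x),M_{k+1}(x)) - m \le (1-q)\bigl ( M(x-2r) - m \bigr ) + 2^{-N/2}.
\end{equation}
To pass from the minimum to the maximum, let $\{ i,j \} = \{ k,k+1 \}$. Then
$y_i + 2r \ge y_j + r$. Apply \lemref{cross} to the interval
$(x + y_j, x + y_j + r)$. Since $\beta _k(\real ) \le 1$ by \eqref{mass},
\[ M_i(x + 2r) - M_j(x) \le \frac{2}{\ell _Nr^3}
= 2\sigma _N^2N^{3/4}\log N \le 2N^{-5/4}\log N . \]
Also $M_j(x+2r) \le M_j(x)$. Choosing $j$ to attain the minimum in
\eqref{minbound}, and letting $k$ vary, proves \eqref{contract}.

Let $n = \lceil N^{1/8} \rceil$. For $i = 1,\dots ,n$ let $z_i$ be the infimum of
the good points in $[x_{i-1} + 4r,\infty )$, and choose a good
$x_i \in [z_i,z_i + r]$. The disjoint intervals $[x_{i-1} + 4r,z_i)$ contain no
good points, so $x_n \le x_0 + 5nr + 32K$. Since $x_i - 2r \ge x_{i-1} + 2r$,
the inequality \eqref{contract} can be iterated to give
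\[ M(x_n + 2r) - m \le (1-q)^n + \frac{1}{qN}
\le \exp (-N^{1/16}) + N^{-15/16} \le N^{-1/2}. \]
Finally, $x_n + 2r + y_{N^2} \le x_0 + \tau _N$.
\end{proof}

\begin{thm} \label{modulus}
Suppose the gauge $w$ satisfies \eqref{test}. There is a nondecreasing function
$\omega \ge 0$, depending only on $w$, with $\omega (t) \to 0$ as $t \to 0$, such
that
\[ |H_Df(v) - f(v)| \le \omega (\delta (v)) \, \| f \| _w \]
for every graph $\graph$, every $f \in \alg _w$, every finite set $D$ of interior
vertices, and every vertex $v$.
\end{thm}

\begin{proof}
We may assume that $v \in D$ and $\| f \| _w \le 1$. The left side is then at most
$2$, so only small values of $\delta (v)$ are of concern. Put
\[ \epsilon _N = 16N^{-1/8} + \sum_{k \ge N}\sigma _k . \]
Take $N \ge N_0$ so large that $\epsilon _N \le 1$, and suppose
$\delta (v) \le 2^{-N}$. The function $\phi = 2^{-8}\epsilon _N^{1/2}f$ satisfies
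the hypotheses of \lemref{block}. Let $Y_k$ and $\beta _k$ be formed with $\phi$.
By \eqref{mass}, $32\sum_k \beta _k(\real ) \le \epsilon _N$.

\lemref{leak} gives $T \le 2^{-N}$, so $Y_N = \phi (v)$. Also
$Y_k \to \phi (\gamma (0))$ as $k \to \infty$. Applying \lemref{block} with
$N,N^2,N^4,\dots$ in turn, and then Fatou's lemma, we obtain
\[ \prob \Bigl ( \phi (\gamma (0)) > \phi (v) + \epsilon _N + 12N^{-1/8}
+ \sum_{k \ge N}\sigma _k \Bigr ) \le 2N^{-1/2}. \]
Since $|\phi | \le 1$, \lemref{paths} gives
$H_D\phi (v) - \phi (v) \le 2\epsilon _N$. The same holds for $-\phi$. Thus
$|H_Df(v) - f(v)| \le 2^9\epsilon _N^{1/2}$, which tends to $0$ as
$N \to \infty$.
\end{proof}

\section{Boundary value problems}

\subsection{Harmonic extensions}

By \propref{cases}(d), the next result contains \cite[Theorem 4.5]{Carlson11}.

\begin{thm} \label{main}
Suppose $\graphbar$ is $w$-separated for some gauge $w$ satisfying \eqref{test}.
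Then every bounded continuous $F:\bdry \to \real$ has a bounded continuous
extension to $\graphbar$ which is harmonic on $\graph$. There is only one such
extension if $\graphbar$ is compact, or if $\vol _w(\graph ) < \infty$.
\end{thm}

\begin{proof}
Use the Tietze theorem to extend $F$ to a bounded continuous function on
$\graphbar$. Let finite sets $D_n$ increase to the set of interior vertices. A
subsequence of $H_{D_n}F$ converges at every vertex. The limit $u$ is bounded and
harmonic, and agrees with $F$ at the vertices of degree $1$. Put $u = F$ on
$\bdry$.

Fix $x \in \bdry$ and $\epsilon > 0$. The separation condition provides
$f \in \alg _w$ with $f(x) = 0$ and $|F - F(x)| \le \epsilon + f$ on $\graphbar$.
The operators $H_D$ are positive and preserve constants, so
$|H_{D_n}F - F(x)| \le \epsilon + H_{D_n}f$. By \thmref{modulus},
\[ |u(v) - F(x)| \le \epsilon + f(v) + \omega (\delta (v))\| f \| _w,
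\qquad v \in \vertexset . \]
The last two terms tend to $0$ as $v \to x$, so $u$ is continuous on $\graphbar$.

If $\graphbar$ is compact, uniqueness follows from the maximum principle.
Suppose instead that $\vol _w(\graph ) < \infty$. We first check that only
finitely many vertices satisfy $\delta (v) \ge t$, for each $t > 0$. No sequence
of distinct such vertices is Cauchy, since its limit would lie in $\bdry$. If
there were infinitely many, then for some $s \in (0,t/2)$ infinitely many would
have mutual distances greater than $2s$. The balls of radius $s$ about them in the
metric graph are disjoint, have length at least $s$, and lie in
$\{ \delta > t/2 \}$. This contradicts $\vol _w(\graph ) < \infty$.

Consider the random walk with transition probabilities proportional to the
conductances, stopped at the vertices of degree $1$. Let $v$ be an interior
vertex and $0 < \epsilon \le 1$. The function $f = \min (1,d(v,\cdot ))$ has
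$\| f \| _w \le \Lambda$, where $\Lambda = 1 + \vol _w(\graph )^{1/2}$, and
$H_Df(v)$ is the mean of $f$ at the first exit from $D$ of the walk started at
$v$. Let $D$ increase to the set of interior vertices at distance less than
$\epsilon$ from $v$. By \thmref{modulus}, the walk ever reaches distance
$\epsilon$ from $v$ with probability at most
$\Lambda \omega (\delta (v))/\epsilon$.

From any starting point the walk almost surely visits a vertex with
$\delta < t$. With probability at least $1 - \Lambda \omega (t)/\epsilon$ it
remains within $\epsilon$ of the first such vertex from then on. Letting
$t \to 0$ and then $\epsilon \to 0$ shows that the walk converges almost surely to
a point $X \in \bdry$. A bounded solution $u$, evaluated along the walk, is a
bounded martingale. Its value at the starting point is therefore $\mean F(X)$.
\end{proof}

In particular, all continuous data on the boundary $[0,1]$ of a ladder have
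harmonic extensions, although only the constant extensions have finite energy.

\subsection{Sharpness}

When \eqref{test} fails, a current can be carried a fixed distance along the
boundary by a network of small weighted volume. The current runs on a rail, and
leaks from it as \lemref{leak} requires. A second rail collects the leakage, a
third collects the leakage from the second, and so on. At the $i$-th stage about
$\log i$ rails make the losses summable. This accounts for the iterated
logarithm in \eqref{test}.

For a finite graph $\piece$ with a set of distinguished vertices called
{\it terminals}, define $\delta _{\piece}(e)$ in the same way as $\delta (e)$,
using the distance to the terminals.

\begin{lem} \label{gadget}
Suppose the gauge $w$ violates \eqref{test}, and let $\epsilon > 0$. There is a
finite simple graph $\piece$ with edge lengths and terminals, and a function
$\xi$ from its vertices to $[0,1]$, with the following properties.
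\begin{itemize}
\item[(a)] All degrees are at least $2$, no two terminals are adjacent,
${\rm Lip}(\xi ) \le 1$, and $\xi$ is one to one on the terminals.
\item[(b)] $\delta _{\piece}(e) \le \epsilon$ for each edge, and
$\sum_e w(\delta _{\piece}(e))R(e) \le \epsilon$.
\item[(c)] If $\Delta u = 0$ at all vertices other than the terminals, then
$\max |u - \xi | \ge 1/12$.
\end{itemize}
\end{lem}

\begin{proof}
The plan is to prescribe a potential and a current, and to define the resistances
by Ohm's law. Absolute constants are denoted by $\kappa$.

In this proof let $\sigma _i = (\ell (128^{-i})\log i)^{-1/2}$. Then
$\sigma _i \to 0$, and $\sum \sigma _i = \infty$ by \eqref{series}. For a small
$\lambda > 0$ put
\[ N_i = \bigl \lceil 8^i\sqrt{\lambda \sigma _i} \, \bigr \rceil , \qquad
L_i = N_i^2 \, 64^{-i}, \qquad J_i = \lceil 2\log _2 i \rceil , \]
so that $\lambda \sigma _i \le L_i \le 2\lambda \sigma _i + 2 \cdot 64^{-i}$. Take
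an integer $a \ge 10$ so large that $L_i \le 1/2$ for $i \ge a$. Let
$x_i = \sum_{a \le l < i}L_l$, and choose $b \ge a$ with
$1/2 \le x_{b+1} \le 1$.

{\it The graph.}
For $a \le i \le b$ and $0 \le j \le J_i$, the {\it rail} $(i,j)$ is a path with
$n_{ij} = 2^jN_i$ edges, whose vertices are labelled by
$s = 0,1/n_{ij},\dots ,1$. At the vertex $s$ set
\[ \xi = x_i + sL_i, \qquad g = 8^{-2i-j-s}. \]
If $j < J_i$, each vertex $s < 1$ of rail $(i,j)$ is joined by a {\it rung} to the
vertex $s$ of rail $(i,j+1)$. If $j = J_i$, the rung leads instead to a new
terminal, which has the same value of $\xi$ and has $g = 0$. For $a < i \le b$ and
$0 \le j < J_{i-1}$, identify the last vertex of rail $(i-1,j+1)$ with the first
vertex of rail $(i,j)$. The values of $\xi$ and $g$ agree at these vertices.
Finally, delete the last edge and the last vertex of each rail $(i,0)$. The edges
of rail $(i,j)$, and the rungs leaving it, are said to have type $(i,j)$.

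{\it The current.}
Let $c_{a-1} = 3/2$ and $c_i = c_{i-1} - 2^{-J_{i-1}}$. Since
$2^{-J_i} \le i^{-2}$, all $c_i$ lie in $[1,3/2]$. For $i \ge a-1$ put
\[ \psi _{i,1} = c_i - 1/2, \qquad \psi _{i,j} = 2^{-j} \quad (2 \le j \le J_i), \]
and $\psi _{i,j} = 0$ for other $j$. Rail $(i,j)$ will receive the current
$\psi _{i-1,j+1}$ at its beginning and deliver $\psi _{i,j}$ at its end. The
rungs leaving it share equally the current
\[ q_{i,j} = \sum_{l=0}^j (\psi _{i-1,l+1} - \psi _{i,l}). \]
Here $q_{i,0} = c_{i-1} - 1/2$, while
$q_{i,j} = 2^{-j} + 2^{-J_{i-1}} - 2^{-\min (j+1,J_{i-1})}$ for
$1 \le j \le J_i$. In all cases
\begin{equation} \label{rung}
2^{-j-1} \le q_{i,j} \le 2^{-j}.
\end{equation}
With $n = n_{ij}$ and $q_{i,-1} = 0$, Kirchhoff's law assigns to the $m$-th edge
of the rail the current
\[ I_m = \psi _{i-1,j+1} + \frac{2\lceil m/2 \rceil}{n}q_{i,j-1}
- \frac{m}{n}q_{i,j}
\ge \Bigl ( 1 - \frac{m}{n} \Bigr )\psi _{i-1,j+1} + \frac{m}{n}\psi _{i,j}. \]
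Since $n$ is even for $j \ge 1$, we have $I_n = \psi _{i,j}$ as required. In
particular the deleted edges would carry no current. On all other rail edges,
\begin{equation} \label{rail}
2^{-j-1}/n \le I_m \le 3 \cdot 2^{-j}.
\end{equation}

{\it The lengths.}
Every current flows in the direction of decreasing $g$. Give each edge the
resistance $\rho$ equal to the drop in $g$ divided by the current. For type
$(i,j)$ write
\[ G = 8^{-2i-j}, \qquad h = h_{ij} = L_i/n = 2^jnG . \]
The drop lies in $[G/12,G]$ on a rung, and in $[G/(4n),3G/n]$ on a rail edge. By
\eqref{rung} and \eqref{rail}, in both cases
\[ h/(12n^2) \le \rho \le 6h . \]
Now replace the edge by $p = \lceil h/\rho \rceil + 1$ parallel paths, each made
of two edges of length $p\rho /2$. Define $\xi$ and $g$ at the new midpoints by
averaging. The result is $\piece$. The replacement preserves the total current
between the old endpoints. Each new path has length $p\rho \in [h,13h]$, and
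$\xi$ changes by at most $h$ along it. Property (a) follows.

{\it The volume.}
From a vertex of rail $(i,j)$ a terminal is reached by following at most one rail
edge and then successive rungs. Since $h_{i,j+1} = h_{ij}/2$, this route has
length at most $39h$. So the edges of $\piece$ arising from type $(i,j)$ satisfy
$\delta _{\piece}(e) \le 50h \le 50L_i$. There are at most $2n$ old edges of this
type, and each is replaced by total length $(p\rho )^2/\rho \le \kappa hn^2$.
Their contribution to the sum in (b) is at most
\[ \kappa hn^3w(h) = \kappa L_i^3\ell (h) \le \kappa L_i^3\ell (128^{-i}), \]
because $h \ge 64^{-i}2^{-J_i} \ge 128^{-i}$. Now sum over $j$ and $i$, using
$\ell (128^{-i}) \le w(1)128^{2i}$ and $\sum_{i=a}^b \lambda \sigma _i \le 1$.
The total is at most
\[ \kappa \sum_{i=a}^b (\lambda ^3\sigma _i^3 + 64^{-3i})\,
\ell (128^{-i})\log i
\le \kappa \lambda ^2 + \kappa \, w(1)\sum_{i \ge a}16^{-i}\log i . \]
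Taking $\lambda$ small and then $a$ large gives (b).

{\it The transport.}
The net current $\Delta g$ leaving a vertex is positive only at first vertices
of rails $(a,j)$, where $\xi = 0$. These values add up to at most $3/2$, and
$\sum \Delta g = 0$, so $\sum |\Delta g| \le 3$. At the last vertex of rail
$(b,1)$ we have $\Delta g = -\psi _{b,1} \le -1/2$ and $\xi \ge 1/2$. Hence
$\sum \xi \Delta g \le -1/4$. If $u$ is as in (c), then
$\sum u\Delta g = \sum g\Delta u = 0$, since $g$ vanishes at the terminals.
Therefore
\[ 1/4 \le \sum (u - \xi )\Delta g \le 3\max |u - \xi |. \qedhere \]
\end{proof}

\begin{thm} \label{sharp}
For a gauge $w$ the following are equivalent.
\begin{itemize}
\item[(i)] The integral \eqref{test} converges.
\item[(ii)] The Dirichlet problem is solvable for all bounded continuous data
whenever $\graphbar$ is $w$-separated.
\item[(iii)] The Dirichlet problem is solvable for all Lipschitz data whenever
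$\graphbar$ is compact and $\vol _w(\graph ) < \infty$.
\end{itemize}
\end{thm}

\begin{proof}
\thmref{main} shows that (i) implies (ii), and \propref{cases}(a) shows that (ii)
implies (iii). Suppose (i) fails. Then $w(t) \to 0$ as $t \to 0$. Let
$\piece _n$ be the graph of \lemref{gadget} with $\epsilon = 2^{-n}$. Build a
ladder with $s_n$ so small that $w(3s_n) \le 2^{-n}$, and every edge of
$\piece _n$ is longer than $3s_n$. Identify each terminal $z$ of $\piece _n$ with
the point $\xi (z)$ of $P_n$, subdividing an edge of $P_n$ if necessary. The
resulting graph $\graph$ is simple, connected and locally finite, and all its
vertices are interior.

The vertices of $P_n$ have $\delta \le 3s_n$. Thus
$\delta (e) \le 2\delta _{\piece _n}(e)$ for the edges of $\piece _n$, which
contribute at most $4 \cdot 2^{-n}$ to $\vol _w(\graph )$. The contribution of
the ladder is still bounded as in \eqref{ladder}, so $\vol _w(\graph ) < \infty$.
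For $m \ge n$, every vertex of $\piece _m$ or $P_m$ is within $2^{-n} + 3s_n$ of
the finite set $P_n$. Hence $\graphbar$ is compact.

The functions $\xi$, together with the coordinate on each $P_n$, define a
Lipschitz function $\xi$ on $\graphbar$. Suppose $u$ solves the Dirichlet problem
with data $\xi$. Then $u - \xi$ is uniformly continuous and vanishes on $\bdry$,
so its maximum modulus on $\piece _n$ tends to $0$. This contradicts
\lemref{gadget}(c).
\end{proof}

For example, the gauge $w(t) = t^2(\log \frac{1}{t})^2(\log \log \frac{1}{t})^c$
has these properties if and only if $c > 1$. The theorem also shows that weak
connectivity cannot simply be dropped from \cite[Theorem 4.5]{Carlson11}. In
terms of the growth function
\[ V(t) = \sum_{\delta (e) \ge t} R(e), \]
the critical exponent is $2$.

\begin{cor}
If $V(t) = O(t^{-\beta})$ as $t \to 0$ for some $0 \le \beta < 2$, the Dirichlet
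problem has a unique bounded solution for all bounded continuous data. For
$\beta = 2$ existence can fail, even if $\graphbar$ is compact.
\end{cor}

\begin{proof}
If $\beta < \alpha < 2$ and $w(t) = t^{\alpha}$, summation over dyadic ranges of
$\delta (e)$ gives $\vol _w(\graph ) < \infty$, and \thmref{main} applies. For the
second claim use \thmref{sharp} with $w(t) = t^2$, noting that
$w(t)V(t) \le \vol _w(\graph )$.
\end{proof}

\subsection{Instability}

One might hope for a necessary and sufficient condition on an individual graph,
in the style of Wiener's criterion. Conditions which depend only on the orders
of magnitude of distances, volumes and capacities are unchanged when the
resistances are multiplied by factors bounded away from $0$ and $\infty$. The
same is true of $w$-separation. The next result rules out any characterization
with this invariance. The idea of producing a drift by a bounded change of
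conductances is familiar from the instability of the Liouville property
\cite{Benjamini,TLyons}.

\begin{thm}
For each $\epsilon > 0$ there is a graph with two length functions
$R \le R' \le (1 + \epsilon )R$, whose common completion is compact with boundary
homeomorphic to a circle, such that the Dirichlet problem is solvable for all
continuous data with respect to $R$, but only for constant data with respect
to $R'$.
\end{thm}

\begin{proof}
For $k \ge 4$, level $k$ consists of the vertices $(k,z)$ with
$z \in 2^{-k}\integer /\integer$. Let $a_k$ be the power of $2$ in
$(1/(2k),1/k]$. Join $(k,z)$ to $(k+1,z)$ and to $(k+1,z \pm 2^{-k-1})$ by edges
of length $2^{-k}$. Also join $(k,z)$ to each of $(k+1,z \pm a_k)$ by a
{\it bundle} of $2^{k^2}$ parallel paths, each made of two edges of length
$a_k/2$. This defines $R$. To obtain $R'$, multiply the lengths in the bundles
with the minus sign by $1 + \epsilon$.

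With $|z - z'|$ denoting distance in $\real /\integer$, the metric of $R$
satisfies
\[ |z - z'| \le d((k,z),(k',z')) \le 2|z - z'| + 2^{1-k}, \qquad k \le k'. \]
Since $a_k \to 0$, the completion is compact and its boundary is identified with
$\real /\integer$.

Eliminate the midpoints, so that each bundle acts as a single edge, and consider
the random walk. At a vertex of level $k$ the two bundles leading to level $k+1$
have total conductance at least $2^{k^2}$. All other edges there have total
conductance at most $4k2^{(k-1)^2} + 2^{k+2}$. So the walk uses one of those two
bundles with probability $1 - O(2^{-k})$. The walk from $(n,z)$ can therefore be
coupled with independent signs $\zeta _k$ so that, with probability
$1 - O(2^{-n})$, its successive positions are
\[ \Bigl ( m, \ z + \sum_{n \le k < m}\zeta _ka_k \Bigr ), \qquad m \ge n. \]
The signs have mean $0$ for $R$, and mean $\epsilon /(2 + \epsilon )$ for $R'$.

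For $R$ the series $\sum_{k \ge n}\zeta _ka_k$ converges almost surely, and its
variance tends to $0$ as $n \to \infty$. The walk reaches arbitrarily high levels,
so it converges almost surely to a boundary point $X$. When the starting point
tends to a boundary point $x$, $X$ tends to $x$ in probability. Thus
$\mean F(X)$, as a function of the starting point, solves the Dirichlet problem
with data $F$. The values at the midpoints are obtained by averaging.

For $R'$ the partial sums tend to $+\infty$ almost surely, since
$\sum a_k = \infty$ and $\sum a_k^2 < \infty$. The steps tend to $0$, so with
positive probability the walk accumulates at every point of the circle. A
solution evaluated along the walk is a bounded martingale, and converges almost
surely. Its boundary values must be constant.
\end{proof}

\newpage

\end{document}
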